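\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\St}{\widetilde{\mathrm{Mod}}}
\newcommand{\HF}{\mathrm{H}_1\mathfrak{F}}
\newcommand{\LHF}{\mathrm{LH}\mathfrak{F}}
\newcommand{\Loc}{\mathrm{Loc}_{\otimes}}
\newcommand{\Thick}{\mathrm{Thick}_{\otimes}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\res}{{\downarrow}}
\newcommand{\ind}{{\uparrow}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
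\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator*{\colim}{colim}

\title{The Balmer spectrum and telescope conjecture for $\HF$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the telescope conjecture holds for the stable module category of an $\HF$ group exactly when the group has finitely many conjugacy classes of elementary abelian $p$-subgroups. The Balmer spectrum of dualisable objects is then $\Proj H^*(G,k)$. We also characterise the $\HF$ groups whose smashing ideals are all generated by dualisable objects. For every $\HF$ group of finite $p$-rank, we describe the spectrum in terms of orders of vanishing along arcs. The proofs rest on two new bounds for finite groups which depend only on $p$ and the $p$-rank.
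\end{abstract}

\maketitle

\section{Introduction}

The Balmer spectrum \cite{Bal05} of an essentially small tensor-triangulated category is the space that parametrises its thick tensor ideals. Let $k$ be a field of characteristic $p>0$. For the stable module category of a finite group $G$, the spectrum is $\Proj H^*(G,k)$ by work of Benson, Carlson and Rickard \cite{BCR}, and the telescope conjecture was proved by Benson, Iyengar and Krause \cite{BIK}.

Many infinite groups also have a stable module category $\St(kG)$, constructed by Mazza and Symonds \cite{MS} and in greater generality by Kendall \cite{Ken1}. Here compact and dualisable objects need not agree, and one studies the spectrum of the subcategory $\St(kG)^d$ of dualisable objects. Following \cite{Ken}, the \emph{telescope conjecture} for $G$ is the statement that $\mathcal I\mapsto\Loc(\mathcal I)$ is a bijection from the thick tensor ideals of $\St(kG)^d$ to the smashing ideals of $\St(kG)$.

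We work with $\HF$ groups, those acting on a finite dimensional contractible complex with finite stabilisers. Kendall \cite{Ken} treated two families of them. For groups of type $\mathrm{FP}_\infty$, the spectrum is $\Proj H^*(G,k)$ and the telescope conjecture holds. For countably infinite free products of finite $p$-groups the conjecture fails. If the free factors are taken from a finite list of groups of $p$-rank one, the spectrum is the Stone--\v Cech compactification $\beta\mathbb N$. For factors of larger rank it is not determined in \cite{Ken}.

Our first result settles the telescope conjecture for all $\HF$ groups. Write $V_G=\colim_E\Proj H^*(E,k)$, where $E$ runs through the Quillen category of finite elementary abelian $p$-subgroups. Support gives a continuous map $\varphi\colon V_G\to\Spc(\St(kG)^d)$.

\begin{theorem}\label{A}(See Theorem~\ref{main}.)
For an $\HF$ group $G$, the following are equivalent.
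\begin{enumerate}
\item $G$ has finitely many conjugacy classes of finite elementary abelian $p$-subgroups.
\item The map $\varphi$ is a homeomorphism.
\item The telescope conjecture holds for $G$.
\end{enumerate}
When they hold, $\Spc(\St(kG)^d)$ is homeomorphic to $\Proj H^*(G,k)$.
\end{theorem}

Groups of type $\mathrm{FP}_\infty$ in $\HF$ satisfy (i) by a theorem of Henn, see \cite[Theorem~6.4]{Ken}. So do discrete $p$-toral groups, and $\mathrm{GL}_n(\overline{\mathbb F}_\ell)$ for $\ell\ne p$. These need not be finitely generated, and their finite $p$-subgroups can have unbounded order. The theorem does not extend to the next level of Kropholler's hierarchy: Proposition~\ref{H2} gives an $\mathrm H_2\mathfrak F$ group with a single nontrivial finite subgroup for which (ii) and (iii) fail.

In the rigidly-compactly generated setting, the content of the telescope conjecture is surjectivity. This half also has an exact answer. The \emph{$p$-rank} of a group is the supremum of the ranks of its finite elementary abelian $p$-subgroups.

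\begin{theorem}\label{B}(See Theorem~\ref{surj}.)
Let $G$ be an $\HF$ group. Every smashing ideal of $\St(kG)$ is generated by dualisable objects if and only if the centraliser of each element of order $p$ has finite $p$-rank.
\end{theorem}

When there are infinitely many conjugacy classes, one has to take multiplicities into account as well as supports. An \emph{arc} $\gamma$ of $G$ is a point of some $\Proj H^*(E,k)$ with coordinates in a discrete valuation ring. In Section~\ref{sec:rank} we attach to each dualisable $M$ an order of vanishing $\nu_\gamma(M)\in\mathbb N\cup\{\infty\}$, the exponent of the homology of an explicit complex.

\begin{theorem}\label{C}(See Theorem~\ref{spectrum} and Corollary~\ref{rankone}.)
Let $G$ be an $\HF$ group of finite $p$-rank.
\begin{enumerate}
\item For dualisable $M$ and $N$, we have $M\in\Thick(N)$ if and only if there is an integer $m\geq1$ with $\nu_\gamma(M)\le m\,\nu_\gamma(N)$ for all arcs $\gamma$.
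\item The points of $\Spc(\St(kG)^d)$ are precisely the ideals $\{M\mid\lim_{\mathcal U}\nu_\gamma(M)/n=0\}$, where $\mathcal U$ is an ultrafilter on the set of pairs $(\gamma,n)$ with $n\ge1$.
\item If $G$ has $p$-rank one, the spectrum is the Stone--\v Cech compactification of the set of conjugacy classes of subgroups of order $p$.
\end{enumerate}
\end{theorem}

For an infinite free product of copies of $C_p\times C_p$, this describes the spectrum by sequences of divisors on $\mathbb P^1$, and shows that it has infinite Krull dimension (Theorem~\ref{free}). Part (i) is false without the assumption on the rank (Proposition~\ref{infrank}). We do not determine the spectrum for groups of infinite $p$-rank, and for a general $G$ we do not characterise which functions $\gamma\mapsto\nu_\gamma(M)$ occur.

The proofs use, and establish, uniform bounds for finite groups.

\begin{theorem}\label{D}(See Theorem~\ref{uniform} and Corollary~\ref{BCq}.)
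Let $F$ be a finite group of $p$-rank at most $r$. Each of the following can be done in a number of steps bounded in terms of $p$ and $r$ only:
\begin{enumerate}
\item building $k$ in the derived category from the modules $k\ind_E^F$ with $E$ elementary abelian;
\item tensor generating any finitely generated module from any finitely generated module of full support, in the stable category.
\end{enumerate}
\end{theorem}

For a fixed group, (i) is Carlson's theorem \cite{Car}. The number of steps is the kind of exponent studied by Mathew, Naumann and Noel \cite{MNN} and van Woerden \cite{vW}. Castellana and G\'omez \cite{CG} bound it uniformly for the finite subgroups of a locally finite Artinian group, using a faithful unitary representation. They ask for such a bound for other groups with finitely many classes of elementary abelian subgroups, and (i) provides it over a field. A different uniformity for $p$-groups of bounded rank is due to Symonds \cite{Sym}. Part (ii) addresses a question of Benson and Carlson \cite[Question~1.3]{BC}, which was answered for $p$-rank one in \cite[Corollary~5.13]{Ken}.

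Several of our methods come from elsewhere. As in \cite{Ken}, we detect membership of an ideal by tensor nilpotence \cite{Bal18,BC}. Cohomology classes are lifted by a variant of Quillen's argument \cite{Qui}. The passage from elementary abelian groups to polynomial rings is that of \cite{ABIM,CI}. Theorem~\ref{BS} is a Brian\c con--Skoda theorem for complexes, and its proof by blowing up and splitting is modelled on the proofs for ideals, see \cite{MMRS}. Growth rates have appeared before in Balmer spectra of half-bounded derived categories \cite{SZ,Zhu}.

\section{Background on tensor triangular geometry}

Let $\mathcal X$ be a class of objects in a triangulated category with suspension $\Sigma$. We write $\langle\mathcal X\rangle_1$ for the retracts of finite sums of shifts of objects of $\mathcal X$. We write $\langle\mathcal X\rangle_{n+1}$ for the retracts of extensions of an object of $\langle\mathcal X\rangle_1$ by an object of $\langle\mathcal X\rangle_n$. Exact functors respect these classes, and $\langle\langle\mathcal X\rangle_m\rangle_n\subseteq\langle\mathcal X\rangle_{mn}$. The following is the usual ghost lemma, proved by induction on $n$.

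\begin{lemma}\label{ghostlemma}
Let $g_1,\dots,g_n$ be composable morphisms such that $\Hom(\Sigma^jX,g_i)=0$ for all $i,j$ and all $X\in\mathcal X$. Then $\Hom(Y,g_n\cdots g_1)=0$ for all $Y\in\langle\mathcal X\rangle_n$.
\end{lemma}

Now let $\mathscr K$ be an essentially small tensor-triangulated category in which every object is dualisable. Each $M$ is a retract of $M\otimes M\otimes M^*$. Let $\xi_N\colon C_N\to\mathbf 1$ be the fibre of the coevaluation $\mathbf 1\to N\otimes N^*$, so that $\xi_N\otimes N=0$. We set
\[\delta(M,N)=\inf\{n\ge1\mid \xi_N^{\otimes n}\otimes M=0\}.\]
Applying a tensor-triangulated functor cannot increase $\delta$. The next lemma is essentially in \cite{Bal18,BC}.

\begin{lemma}\label{delta}
Let $M,N\in\mathscr K$.
\begin{enumerate}
\item If $M\in\langle N\otimes\mathscr K\rangle_n$ and $f_i\otimes N=0$ for $1\le i\le n$, then $f_1\otimes\dots\otimes f_n\otimes M=0$.
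\item We have $\delta(M,N)\le n$ if and only if $M\in\langle N\otimes\mathscr K\rangle_n$. In particular, $M\in\Thick(N)$ if and only if $\delta(M,N)<\infty$.
\item We have $\delta(M^{\otimes j},N)=\delta(M,N)$ for all $j\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M'\to M\to M''$ be a triangle, and suppose $f\otimes M'=0$ and $g\otimes M''=0$. If $A$ is the source of $f$, then $f\otimes M$ factors through $A\otimes M''$, so $g\otimes f\otimes M=0$. This gives (i) by induction, and hence one direction of (ii). If $\xi_N^{\otimes n}\otimes M=0$, then $M$ is a retract of $\cone(\xi_N^{\otimes n})\otimes M$, which lies in $\langle N\otimes\mathscr K\rangle_n$ by the octahedral axiom. Part (iii) holds because $M$ is a retract of $M^{\otimes j}\otimes(M^*)^{\otimes j-1}$.
\end{proof}

The points of $\Spc(\mathscr K)$ are the prime thick tensor ideals, and the sets $\{\mathcal P\mid M\notin\mathcal P\}$ form a basis of closed subsets. Equivalently, $\Spc(\mathscr K)$ is Stone dual to the opposite of the lattice of ideals $\Thick(M)$, see \cite[Section~2]{Ken}. A support datum $(V,\sigma)$ on $\mathscr K$ induces a continuous map $V\to\Spc(\mathscr K)$, $x\mapsto\{M\mid x\notin\sigma(M)\}$. By \cite[Theorem~5.2]{Bal05}, this is a homeomorphism if $V$ is a noetherian spectral space and $\sigma$ gives a bijection between thick tensor ideals and specialisation closed subsets.

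\section{The stable module category}

Elementary abelian subgroups are always finite $p$-groups. We denote the set of them by $\cE(G)$, and the set of those of rank at most $r$ by $\cE_r(G)$. A \emph{conjugation} is a homomorphism between subgroups of the form $a\mapsto gag^{-1}$ with $g\in G$. These are the morphisms of the Quillen category. In a $G$-complex, the stabiliser of a cell fixes it pointwise. Chains have coefficients in $k$.

For $G\in\LHF$, the category $\St(kG)$ is closed tensor-triangulated under $\otimes_k$. Restriction is a tensor-triangulated functor, induction is its left adjoint, and the projection formula holds. The restrictions to the groups $E\in\cE(G)$ are jointly conservative. For all of this see \cite[Section~3]{Ken}. By the projection formula, restriction commutes with internal homs. Hence $M$ is dualisable if and only if every $M\res_E$ is dualisable, that is, lies in $\stmod(kE)$; compare \cite[Proposition~5.8]{Ken2}.

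Put $D(G)=D^b(\mathrm{Mod}\,kG)$. If $G$ is in $\HF$, then $\St(kG)$ is the Verdier quotient of $D(G)$ by the bounded complexes of projectives \cite[Proposition~2.5 and Theorem~3.10]{MS}. The quotient functor is compatible with tensor products, restriction and induction.

\subsection{Support}

For $E$ elementary abelian, let $S_E\subseteq H^*(E,k)$ be the polynomial subalgebra generated by the Bocksteins $\beta\lambda$ of the linear forms $\lambda\colon E\to\mathbb F_p$. It contains the $p$-th power of each homogeneous element. Thus $V_E=\Proj H^*(E,k)=\Proj S_E$ is a projective space. A subgroup $A\le E$ gives a linear subspace $V_A\subseteq V_E$, and $V_A\cap V_{A'}=V_{A\cap A'}$. The \emph{open stratum} of $V_E$ is the complement of the $V_A$ with $A\neq E$.

Let $\rho_E\colon V_E\to V_G$ be the canonical map. By the subgroup theorem \cite{BIK}, for each $M\in\St(kG)$ there is a subset $\Supp M\subseteq V_G$ with $\rho_E^{-1}(\Supp M)=\Supp(M\res_E)$ for all $E$. It is closed when $M$ is dualisable. We use the following facts from \cite[Sections~3.1 and~4]{Ken}, valid for $G\in\LHF$.

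\begin{enumerate}[label=(S\arabic*)]
\item Support takes sums to unions and tensor products to intersections, and it detects zero objects. Moreover, $\Supp(N\ind_E^G)=\rho_E(\Supp N)$.
\item Two localising tensor ideals are equal if and only if they have the same support.
\item A localising tensor ideal $\mathcal S$ is smashing if and only if it is generated by modules $N\ind_E^G$ with $E\in\cE(G)$ and $N$ finitely generated. There is then a triangle $e\to k\to f$ with $e\in\mathcal S$ and $f\otimes\mathcal S=0$. Every set of dualisable objects generates a smashing ideal.
\end{enumerate}

Fix $E_0\in\cE(G)$. Call an injective homomorphism $f\colon E\to E'$ between members of $\cE(G)$ \emph{admissible} if, for each $A\le E$, a homomorphism $c\colon f(A)\to E_0$ is a conjugation exactly when $c\circ f|_A$ is. Conjugations are admissible. For $Z\subseteq V_{E_0}$, put
\[Z_E=\bigcup_{(A,c)}c_*^{-1}(Z)\subseteq V_E,\]
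where the union is over the finitely many pairs of a subgroup $A\le E$ and a conjugation $c\colon A\to E_0$.

\begin{lemma}\label{sat}
We have $f_*^{-1}(Z_{E'})=Z_E$ for every admissible $f\colon E\to E'$, and $Z_E=\rho_E^{-1}\rho_{E_0}(Z)$. In particular:
\begin{enumerate}
\item if $Z$ is closed, or is a finite set of closed points, then so is $\rho_E^{-1}\rho_{E_0}(Z)$;
\item if $\rho_E(V_E)$ contains the image of a point in the open stratum of $V_{E_0}$, then $E_0$ is conjugate to a subgroup of $E$;
\item if no nontrivial subgroup of $E$ is conjugate into $E_0$, then $\rho_E^{-1}\rho_{E_0}(V_{E_0})$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
A pair $(A',c')$ for $E'$ gives the pair $(f^{-1}A',c'f)$ for $E$, and every pair for $E$ arises in this way. As $f_*^{-1}(V_{A'})=V_{f^{-1}A'}$, the first equality follows. So the sets $Z_E$ are the preimages of one subset of $V_G$. This subset contains $\rho_{E_0}(Z)$, and by construction it is contained in it. The remaining claims can be read off from the definition of $Z_E$.
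\end{proof}

The next lemma is due to Quillen \cite[Section~8]{Qui}. We include the short proof.

\begin{lemma}\label{quillen}
Let $\mathcal B$ be a category of elementary abelian $p$-groups and injective homomorphisms, with finitely many isomorphism classes and with the trivial group as initial object. Then $R=\lim_{\mathcal B}S_E$ is noetherian, and $\colim_{\mathcal B}V_E\to\Proj R$ is a homeomorphism.
\end{lemma}
\begin{proof}
We may assume that $\mathcal B$ is finite. Let $r$ bound the ranks. The polynomials $\prod_\lambda(T-\beta\lambda)^{p^{r-\mathrm{rank}E}}\in S_E[T]$ are compatible with all injections. Their coefficients generate a finitely generated subalgebra of $R$ over which each $S_E$ is finite. Hence $R$ is noetherian, and $\bigsqcup V_E\to\Proj R$ is closed and surjective.

It remains to see that the primes lying over a given $\mathfrak p\in\Proj R$, which are all homogeneous, form one equivalence class. Let $\widehat R$ be the completion of $R_{\mathfrak p}$. By flatness, $\widehat R=\lim(\widehat R\otimes_RS_E)$. Each $\widehat R\otimes_RS_E$ is a product of local rings indexed by the primes over $\mathfrak p$. Every equivalence class therefore defines a nonzero idempotent of the local ring $\widehat R$, and distinct classes give orthogonal idempotents. So there is only one class.
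\end{proof}

We apply this to an enlargement of the Quillen category, a device also used by Green and Leary \cite{GL}.

\begin{proposition}\label{equations}
Let $r\ge0$ and let $Z\subseteq V_{E_0}$ be closed. There are finitely many homogeneous elements $\zeta_i=(\zeta_{i,E})\in\lim_{E\in\cE_r(G)}S_E$ such that, for each $E\in\cE_r(G)$, the common zero locus of the $\zeta_{i,E}$ is $Z_E$.
\end{proposition}
\begin{proof}
Let $\mathcal B$ have objects $\cE_r(G)$ and the admissible maps as morphisms. An object is determined up to isomorphism by the abstract group $E$ together with its set of pairs $(A,c)$. So there are finitely many isomorphism classes. By Lemma~\ref{sat}, the $Z_E$ are the preimages of a closed subset of $\colim_{\mathcal B}V_E$. By Lemma~\ref{quillen}, this subset is cut out by finitely many homogeneous elements of $\lim_{\mathcal B}S_E$. These are in particular compatible with conjugations.
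\end{proof}

\section{Uniform descent to elementary abelian subgroups}

An $\HF$ group of finite $p$-rank can have finite $p$-subgroups of arbitrarily large order, so we need estimates that do not involve the order. The group theory required is a theorem of Alperin \cite{Alp}, see also \cite[III.12.1]{Hup}. It says that if $A$ is maximal among the normal abelian subgroups of exponent dividing $p^2$ in a finite $p$-group $P$, then every element of $C_P(A)$ of order dividing $p^2$ lies in $A$.

\begin{lemma}\label{alperin}
Suppose that the normal elementary abelian subgroups of $P$ have rank at most $s$, and let $A$ be as above. Then $C_P(A)$ has index at most $p^{2s^2}$, and $P$ has $p$-rank at most $2s^2+s$.
\end{lemma}
\begin{proof}
The subgroup $\Omega_1(A)=\{a\in A\mid a^p=1\}$ is normal, so $A$ has rank at most $s$. Hence $[P:C_P(A)]\le|\mathrm{Aut}(A)|\le|A|^s\le p^{2s^2}$. An elementary abelian subgroup of $P$ meets $C_P(A)$ inside $\Omega_1(A)$.
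\end{proof}

\begin{theorem}\label{uniform}
There is a constant $c=c(p,r)$ such that, for every finite group $F$ of $p$-rank at most $r$, we have $k\in\langle k\ind_E^F\mid E\in\cE(F)\rangle_c$ in $D^b(\mathrm{mod}\,kF)$.
\end{theorem}
\begin{proof}
By extension of scalars we may take $k=\mathbb F_p$. For each individual finite group some constant works, by Carlson's theorem \cite{Car}. Let $c_0$ work for all $p$-groups of order at most $p^{2r^2+r}$. Since $k$ is a summand of the module induced from a Sylow subgroup, we may assume that $F=P$ is a $p$-group. Choose $A$ as in Alperin's theorem, and put $N=C_P(A)$, $Z=\Omega_1(A)$ and $Q=N/Z$. Then $Z$ is normal in $P$ and central in $N$, and $m=[P:N]\le p^{2r^2}$.

Let $\lambda_1,\dots,\lambda_s$ be a basis of $\Hom(Z,\mathbb F_p)$, so $s\le r$. Pushing out the central extension $Z\to N\to Q$ along $\lambda_i$ gives a class $y_i\in H^2(Q,k)$ whose inflation to $N$ is zero. Let
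\[K=\bigotimes_{i=1}^s\cone(y_i\colon\Sigma^{-2}k\to k)\in D^b(\mathrm{mod}\,kQ).\]
Its cohomology lies in degrees $0,\dots,s$, and its inflation to $N$ has $k$ as a retract.

We claim that $K$ is perfect. By Alperin's theorem, every element of order $p$ in $Q$ lies in the elementary abelian group $A/Z$. As $A$ is abelian, the restriction of $y_i$ to $A/Z$ is, up to sign, the Bockstein of the linear form $aZ\mapsto\lambda_i(a^p)$. The map $aZ\mapsto a^p$ is injective, so these forms span the dual of $A/Z$. Thus $K\res_{A/Z}$ has empty support, and the claim follows from Chouinard's theorem. Since $kQ$ is local and self-injective, we may take $K$ to be a complex of finitely generated free $kQ$-modules in degrees $0,\dots,s$.

Now apply tensor induction from $N$ to $P$. This is the functor $C\mapsto C^{\otimes m}$ on bounded complexes, where $P$ acts through $P\to N\wr\mathfrak S_m$ with Koszul signs. It preserves quasi-isomorphisms by the K\"unneth theorem, so it induces a (non-additive) functor on derived categories. It sends $k$ to $k$. Hence $k$ is a retract of $K^{\otimes m}$ in $D^b(\mathrm{mod}\,kP)$.

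The complex $K^{\otimes m}$ has at most $rm+1$ nonzero terms, and each has a basis which $P$ permutes up to sign. The stabiliser $H$ of a basis line satisfies $H\cap N=Z$, so $|H|\le p^{2r^2+r}$. Being a $p$-group, $H$ acts trivially on that line. Each term is therefore a sum of modules $k\ind_H^P\in\langle k\ind_E^P\mid E\in\cE(P)\rangle_{c_0}$. We may take $c=(rp^{2r^2}+1)c_0$.
\end{proof}

For the rest of this section, $G$ is in $\HF$. A morphism in $D(G)$ or $\St(kG)$ is an \emph{$r$-ghost} if its restriction to every $E\in\cE_r(G)$ is zero.

\begin{proposition}\label{ghosts}
Let $Y$ be a $G$-complex of dimension $d<\infty$ whose stabilisers are finite of $p$-rank at most $r$. In either $D(G)$ or $\St(kG)$, let $g$ be a composite of $(d+1)c(p,r)$ $r$-ghosts. Then $\Hom(C_*(Y)\otimes M,g)=0$ for every object $M$.
\end{proposition}
\begin{proof}
Let $F$ be a stabiliser. By Theorem~\ref{uniform} and the projection formula, each object $L$ over $F$ lies in $\langle L\res_E\ind^F\mid E\in\cE(F)\rangle_c$. By adjunction and Lemma~\ref{ghostlemma}, a composite of $c$ $r$-ghosts restricts to zero on $F$. The object $C_j(Y)\otimes M$ is a direct sum of objects induced from stabilisers, so such a composite kills all maps from its shifts. Now apply Lemma~\ref{ghostlemma} to $C_*(Y)\otimes M\in\langle C_j(Y)\otimes M\mid 0\le j\le d\rangle_{d+1}$.
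\end{proof}

\begin{corollary}\label{nil}
Suppose that $G$ has $p$-rank at most $r$ and acts on a contractible $d$-dimensional complex with finite stabilisers. Put $n_G=(d+1)c(p,r)$. Then every composite of $n_G$ $r$-ghosts is zero. For dualisable $M$ and $N$ we have
\[\sup_{E\in\cE(G)}\delta(M\res_E,N\res_E)\le\delta(M,N)\le n_G\sup_{E\in\cE(G)}\delta(M\res_E,N\res_E).\]
\end{corollary}
\begin{proof}
The first claim is Proposition~\ref{ghosts} with $C_*(Y)\simeq k$, and the left inequality is clear. If the supremum is $m<\infty$, then $f=\xi_N^{\otimes m}\otimes M$ is an $r$-ghost. The map $f^{\otimes n_G}$ is a composite of $n_G$ $r$-ghosts, so it vanishes. Lemma~\ref{delta}(iii) finishes the proof.
\end{proof}

We also need to lift cohomology classes. We regard a vertex $w$ of $Y$ fixed by $E$ as a map $w\colon k\to C_*(Y)$ in $D(E)$.

\begin{proposition}\label{lift}
Let $Y$ be as in Proposition~\ref{ghosts}, and let $(\zeta_E)\in\lim_{E\in\cE_r(G)}H^t(E,k)$ with $t$ even. There are a power $q$ of $p$ and a map $\tilde\zeta\colon C_*(Y)\to\Sigma^{qt}k$ in $D(G)$ such that $\tilde\zeta\res_E\circ w=\zeta_E^q$ for all $E\in\cE_r(G)$ and all vertices $w\in Y^E$.
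\end{proposition}
\begin{proof}
Let $U$ be a classifying $G$-complex for the family $\cE_r(G)$, with skeleta $U^j$. The $\zeta_E$ define a class in the Borel cohomology $H^t_G(U^0)$. By compatibility, it extends to a class $\theta_1\in H^t_G(U^1)$. Suppose that $\theta_j\in H_G^*(U^j)$ is given, with $j\ge1$. Its pullback along an attaching map $G/H\times S^j\to U^j$ has the form $a+b\sigma\in H^*(H,k)\otimes H^*(S^j)$, where $\sigma^2=0$. The $p$-th power of this is $a^p$, which extends over the cell. Hence $\theta_j^p$ extends to a class $\theta_{j+1}$ on $U^{j+1}$.

Put $m=(d+1)c(p,r)-1$ and $q=p^m$. Let $Z_j$ be the module of $j$-cycles in the augmented chain complex of $U$. There is a triangle
\[\Sigma^mZ_m\longrightarrow C_*(U^m)\longrightarrow k\xrightarrow{\ g\ }\Sigma^{m+1}Z_m,\]
in which $g$ is the product of the classes of the extensions $Z_j\to C_j(U)\to Z_{j-1}$ for $0\le j\le m$. These split over each $E\in\cE_r(G)$, because $U$ is $E$-contractible. So $g$ is a composite of $m+1$ $r$-ghosts. By Proposition~\ref{ghosts}, the augmentation $C_*(Y)\to k$ lifts to a map $s\colon C_*(Y)\to C_*(U^m)$. Let $\tilde\zeta=\theta_{m+1}\circ i\circ s$, where $i\colon C_*(U^m)\to C_*(U^{m+1})$ is the inclusion.

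Given $w\in Y^E$, choose a vertex $u\in U^E$. In $D(E)$ the difference $sw-u$ is killed by the augmentation, so it factors through $\Sigma^mZ_m$. The map $\Sigma^mZ_m\to C_*(U^{m+1})$ is null-homotopic over $E$, since $C_{m+1}(U)\to Z_m$ splits. Therefore $\tilde\zeta w=\theta_{m+1}iu=\zeta_E^q$.
\end{proof}

By Smith theory, a finite $p$-group acting on a finite dimensional contractible complex fixes a vertex. Corollary~\ref{nil} and Proposition~\ref{lift} thus give Quillen's theorem in the following generality.

\begin{corollary}\label{Fiso}
If $G$ has finite $p$-rank, then the homogeneous elements in the kernel of $H^*(G,k)\to\lim_EH^*(E,k)$ are nilpotent, and every homogeneous element of the target has a power in the image.
\end{corollary}

\section{Smashing subcategories and the telescope conjecture}

The module $N\ind_E^G$ is in general not dualisable. We first decide when it can be replaced by a dualisable object with the same support.

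\begin{proposition}\label{realise}
Let $G$ be in $\HF$ and $E_0\in\cE(G)$. Suppose that each nontrivial element of $E_0$ has a centraliser of finite $p$-rank. Then for every closed $Z\subseteq V_{E_0}$, there is a dualisable $M$ with $\Supp M=\rho_{E_0}(Z)$.
\end{proposition}
\begin{proof}
Let $s$ bound the $p$-ranks of these centralisers. Call a finite subgroup \emph{visible} if it contains a conjugate of a nontrivial element of $E_0$. Suppose that $F$ is visible, with such an element $g$ lying in a Sylow $p$-subgroup $P$. On a normal elementary abelian subgroup of $P$, the element $g$ acts with at most $s$ Jordan blocks, each of size at most $p$. By Lemma~\ref{alperin}, visible subgroups therefore have $p$-rank at most $r=2(ps)^2+ps$.

Let $X$ be a finite dimensional contractible $G$-complex with finite stabilisers. Let $Y$ be the subcomplex of cells with visible stabiliser, and $\epsilon\colon C_*(Y)\to k$ the augmentation. Put $W=\rho_{E_0}(V_{E_0})$, and let $e\to k\to f$ be the triangle of the smashing ideal $\Loc(k\ind_{E_0}^G)$. Then $\Supp e\subseteq W$, and $\Supp f$ is disjoint from $W$.

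If a finite subgroup $H$ is not visible, then $e\res_H=0$ by Lemma~\ref{sat}(iii), and so $e\otimes k\ind_H^G=0$. The cone of $\epsilon$ is a shift of $C_*(X,Y)$, a bounded complex of sums of such permutation modules. Hence $e\otimes\epsilon$ is invertible in $\St(kG)$.

Take $\zeta_1,\dots,\zeta_n$ from Proposition~\ref{equations}. After replacing them by powers, Proposition~\ref{lift} gives lifts $\tilde\zeta_i\colon C_*(Y)\to\Sigma^{t_i}k$. Define
\[\eta_i=(e\otimes\tilde\zeta_i)\circ(e\otimes\epsilon)^{-1}\colon e\to\Sigma^{t_i}e,\qquad M=e\otimes\bigotimes_{i=1}^n\cone(\eta_i).\]

Let $E\in\cE(G)$. If $E$ is not visible, then $M\res_E=0$ and $Z_E=\emptyset$. If $E$ is visible, then it fixes a vertex $w$ of $X$, and $w$ lies in $Y$. Since $\epsilon w=1$, the inverse of $e\otimes\epsilon$ over $E$ is $e\otimes w$. Thus $\eta_i\res_E=e\res_E\otimes\zeta_{i,E}$. The object $K_E=\bigotimes_i\cone(\zeta_{i,E})$ lies in $\stmod(kE)$ and has support $Z_E\subseteq\rho_E^{-1}(W)$. Consequently $f\res_E\otimes K_E=0$, that is, $e\res_E\otimes K_E\cong K_E$. It follows that $M\res_E\cong K_E$. In both cases $M\res_E$ is dualisable with support $Z_E$, as required.
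\end{proof}

\begin{proposition}\label{obstruct}
Let $G$ be in $\LHF$, and let $C\le G$ be a subgroup of order $p$ whose centraliser has infinite $p$-rank. Then the smashing ideal $\Loc(k\ind_C^G)$ contains no nonzero dualisable object.
\end{proposition}
\begin{proof}
Such an object $M$ would have the single point $\rho_C(V_C)$ as its support. Let $n\ge1$ be the number of non-projective Jordan blocks of $M\res_C$. Let $E$ be an elementary abelian subgroup with basis $g_1,\dots,g_s$, where $g_1$ generates $C$. We show that $s\le2n^2+1$, which contradicts the hypothesis.

Represent $M\res_E$ by a finitely generated module $M_E$, and extend scalars to $\bar k$. By Lemma~\ref{sat}(i) its support is a finite set of closed points. So its rank variety is a finite union of lines \cite{AS}. Put $u=(g_1-1)+\sum_{i\ge2}\alpha_i(g_i-1)$, and consider the $2$-periodic complex with terms $\bar k[\alpha_2,\dots,\alpha_s]\otimes M_E$ and differentials $u$ and $u^{p-1}$. Its fibre at $\alpha$ is exact unless $(1,\alpha)$ lies in the rank variety. Hence only finitely many fibres fail to be exact.

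Both homology groups of the fibre at the origin have dimension $n$. Over the local ring of the origin, the complex is therefore the sum of a contractible complex and one given by two $n\times n$ matrices with entries in the maximal ideal. The fibres are not exact wherever these $2n^2$ entries vanish. By Krull's height theorem, this locus has dimension at least $s-1-2n^2$. Thus $s-1-2n^2\le0$.
\end{proof}

\begin{theorem}\label{surj}
Let $G$ be an $\HF$ group. Every smashing ideal of $\St(kG)$ is generated by dualisable objects if and only if the centraliser of each element of order $p$ has finite $p$-rank.
\end{theorem}
\begin{proof}
The condition is necessary by Proposition~\ref{obstruct}. Suppose that it holds. By (S3), a smashing ideal is generated by modules $N\ind_E^G$ with $N$ finitely generated. By (S1) and Proposition~\ref{realise}, each of these has the same support as a dualisable object. By (S2), the two generate the same localising tensor ideal.
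\end{proof}

\subsection{The telescope conjecture}

\begin{theorem}\label{main}
For an $\HF$ group $G$, the following are equivalent.
\begin{enumerate}
\item The set $\cE(G)$ consists of finitely many conjugacy classes.
\item The map $\varphi\colon V_G\to\Spc(\St(kG)^d)$ is a homeomorphism.
\item The telescope conjecture holds for $G$.
\end{enumerate}
When they hold, $V_G$ is homeomorphic to $\Proj H^*(G,k)$.
\end{theorem}
\begin{proof}
Assume (i), so that $G$ has finite $p$-rank. By Lemma~\ref{quillen}, $V_G\cong\Proj(\lim S_E)$ is a noetherian spectral space. The inclusion $\lim S_E\subseteq\lim H^*(E,k)$ induces a homeomorphism on $\Proj$. By Corollary~\ref{Fiso}, so does $H^*(G,k)\to\lim H^*(E,k)$. This proves the last assertion.

Suppose that $M$ and $N$ are dualisable and $\Supp M\subseteq\Supp N$. By the classification for finite groups \cite{BCR,BIK}, each $\delta(M\res_E,N\res_E)$ is finite. This number depends only on the conjugacy class of $E$, so Corollary~\ref{nil} gives $M\in\Thick(N)$.

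Now let $\mathcal I$ be a thick tensor ideal with $\Supp M\subseteq\bigcup_{N\in\mathcal I}\Supp N$. As $\Supp M$ has finitely many generic points, it lies in the support of a single $N\in\mathcal I$, and so $M\in\mathcal I$. Thus thick tensor ideals are determined by their supports. Each closed subset of $V_G$ is a finite union of sets $\rho_E(Z)$ with $Z$ closed, and so is the support of a dualisable object by Proposition~\ref{realise}. Hence support is a bijection from thick tensor ideals to specialisation closed subsets, and (ii) follows. Since $\Loc(\mathcal I)$ has the same support as $\mathcal I$, the map $\mathcal I\mapsto\Loc(\mathcal I)$ is injective. It is surjective by Theorem~\ref{surj}, which proves (iii).

Assume (ii), so that $V_G$ is quasi-compact. For one $E$ in each nontrivial conjugacy class, choose a closed point $x_E$ in the open stratum of $V_E$. By Lemma~\ref{sat}, the points $\rho_E(x_E)$ are distinct, and any set of them pulls back to a finite set of closed points in each $V_{E'}$. They therefore form a closed discrete subset of $V_G$, which must be finite. This gives (i).

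Assume (iii). For each $E$ there is a thick tensor ideal $\mathcal I_E$ with $\Loc(\mathcal I_E)=\Loc(k\ind_E^G)$. The ideal $\mathcal I$ generated by all the $\mathcal I_E$ has full support, so injectivity forces $k\in\mathcal I$. Then $k$ already lies in the ideal generated by finitely many $\mathcal I_{E_i}$, whence $V_G=\bigcup_i\rho_{E_i}(V_{E_i})$. By Lemma~\ref{sat}(ii), every elementary abelian subgroup is conjugate into some $E_i$. This gives (i).
\end{proof}

\begin{remark}
Suppose that $G$ satisfies the condition of Theorem~\ref{surj} but has infinitely many classes. The ideal $\mathcal I$ in the last paragraph is then proper and has full support. A prime containing it is not in the image of $\varphi$. So $\varphi$ is not surjective, even though the restriction functors are jointly conservative.
\end{remark}

The assumption that $G$ lies in $\HF$ cannot be weakened to $\mathrm H_2\mathfrak F$, the class of groups acting on a finite dimensional contractible complex with stabilisers in $\HF$.

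\begin{proposition}\label{H2}
There is an $\mathrm H_2\mathfrak F$ group $G$, whose only nontrivial finite subgroup has order $p$, such that the telescope conjecture fails and $\varphi$ is not surjective.
\end{proposition}
\begin{proof}
By the Kan--Thurston theorem for finite complexes \cite{Mau}, there is a finite aspherical complex with a map to the lens space $S^{2n+1}/C_p$ that is an isomorphism in cohomology. Let $H_n$ be its fundamental group and $\pi_n\colon H_n\to C_p$ the induced map. If $y$ generates $H^2(C_p,k)$, then $\pi_n^*(y)^n\ne0$. Let $H$ be the free product of the $H_n$, and put $G=C_p\times H$. The group $H$ is torsion-free. The group $G$ acts on a tree with stabilisers conjugate to $C_p$ or to $G_n=C_p\times H_n$, and these are in $\HF$.

Let $M$ be the inflation of $kC_p$ along the map $G\to H\to C_p$ given by the $\pi_n$. The factor $C_p$ of $G$ acts trivially on $M$, so $M$ is dualisable and its support is the single point of $V_G$. Thus $\Loc(M)=\Loc(k)$. Both claims follow once we show that $\Thick(M)$ is proper.

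Otherwise $n=\delta(k,M)$ is finite. Restrict to $G_n$, and write $y'\in H^2(G_n,k)$ for the class given by $\pi_n^*(y)$. We have $y'\otimes M=0$, because $y\otimes kC_p=0$. By Lemma~\ref{delta}, $(y')^n=0$ in $\St(kG_n)$. So in $D(G_n)$ this class factors through a bounded complex of projectives. It is then annihilated by a power of the class $x\in H^2(G_n,k)$ given by $y$ on the factor $C_p$. But $x^j(y')^n\neq0$ for all $j$, by the K\"unneth theorem.
\end{proof}

\section{Groups of finite \texorpdfstring{$p$}{p}-rank}\label{sec:rank}

By Corollary~\ref{nil}, the spectrum of a group of finite $p$-rank is controlled by the numbers $\delta(M\res_E,N\res_E)$. We compute these up to a factor depending only on $p$ and the rank.

\subsection{Arcs}

Let $E$ have basis $g_1,\dots,g_r$ with $r\ge1$. Put $x_i=g_i-1$, so that $kE=k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$. Let $K=kE\langle\theta_1,\dots,\theta_r\rangle$ be the Koszul dg algebra, with $d\theta_i=x_i$. The exterior algebra $\Lambda=k\langle z_1,\dots,z_r\rangle$ maps quasi-isomorphically to $K$ by $z_i\mapsto x_i^{p-1}\theta_i$. Let $S=k[y_1,\dots,y_r]$, with the $y_i$ in cohomological degree $2$ and zero differential.

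Write $D^f$ for the derived category of dg modules with finitely generated homology. The BGG correspondence \cite[Section~7]{ABIM} is an equivalence
\[h\colon D^f(\Lambda)\to\mathscr D:=D^f(S),\qquad h(N)=\Big(S\otimes_kN,\ d_N+\sum y_iz_i\Big).\]
It sends $k$ to $S$, and $\Lambda$ to a shift of $k$. Taking $N$ finite dimensional and using its radical filtration, we see that each object of $\mathscr D$ is represented by a finitely generated semifree module, and that
\begin{equation}\label{dimD}
\mathscr D=\langle S\rangle_{r+1}.
\end{equation}
We always use such representatives. Under $\otimes_S$, the category $\mathscr D$ is tensor-triangulated with all objects dualisable. The same holds for its Verdier quotient $\overline{\mathscr D}$ by the thick subcategory generated by $k$, which is an ideal.

Let $\Phi\colon D^b(\mathrm{mod}\,kE)\to\mathscr D$ be $K\otimes_{kE}-$ followed by the equivalence $D^f(K)\simeq D^f(\Lambda)\simeq\mathscr D$. Let $\Psi$ be the inverse of this equivalence followed by restriction along $kE\to K$. Up to shift, $\Phi(kE)=k$ and $\Psi(k)=K$. So we obtain exact functors between $\stmod(kE)$ and $\overline{\mathscr D}$. We do not use any monoidal property of them.

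\begin{lemma}\label{transfer}
We have $\Psi\Phi M\in\langle M\rangle_{r+1}$ and $M\in\langle\Psi\Phi M\rangle_{p^r}$. Moreover, $\Phi\Psi X$ is a direct sum of $2^r$ shifts of $X$.
\end{lemma}
\begin{proof}
We have $\Psi\Phi M=K\otimes_{kE}M$, which gives the first claim. By the octahedral axiom, the Koszul complex on $x_1^p,\dots,x_r^p$ lies in $\langle K\rangle_{p^r}$. Its differential is zero, so it has $kE$ as a summand. This gives the second claim.

For the third, let $B=k[x_1,\dots,x_r]\langle w_i,\theta_i,\theta_i'\rangle$ be the Koszul dg algebra with $dw_i=x_i^p$ and $d\theta_i=d\theta_i'=x_i$. Make it a $\Lambda$-bimodule by letting the two copies of $z_i$ act through the cycles $x_i^{p-1}\theta_i-w_i$ and $x_i^{p-1}\theta'_i-w_i$. Killing the $w_i$ and $x_i^p$ gives a quasi-isomorphism of bimodules $B\to K\otimes_{kE}K$. Killing the $x_i$ and $\theta_i$ gives a quasi-isomorphism $B\to k\langle w_i,\theta'_i\rangle$. The latter has zero differential, and both copies of $z_i$ act on it as $-w_i$. Hence $K\otimes_{kE}K$ is quasi-isomorphic to a sum of $2^r$ shifts of the bimodule $\Lambda$. It remains to note that $K\otimes_{kE}N\simeq(K\otimes_{kE}K)\otimes^{\mathbf L}_\Lambda N$ for $N\in D^f(K)$.
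\end{proof}

A \emph{periodic complex} will mean a $\mathbb Z/2$-graded complex of finitely generated free modules. Each $X\in\mathscr D$ gives a periodic complex by base change along any ring map out of $S$, and this is a tensor-triangulated functor to the homotopy category.

\begin{definition}
An \emph{arc} of $E$ is a $k$-algebra map $\gamma\colon S\to\cO$ such that some $\gamma(y_i)$ is a unit, where $\cO$ is a discrete valuation ring essentially of finite type over $k$. Let $t$ be a uniformiser of $\cO$. For $X\in\mathscr D$ and $M\in\stmod(kE)$, set
\[\nu_\gamma(X)=\inf\{n\ge0\mid t^nH(\cO\otimes_SX)=0\},\qquad\nu_\gamma(M)=\nu_\gamma(\Phi M).\]
\end{definition}

Explicitly, $\nu_\gamma(M)$ is the exponent of the homology of $\cO\otimes_kk\langle\theta_1,\dots,\theta_r\rangle\otimes_kM$ under the differential
\[\sum_i\Big(x_i\frac{\partial}{\partial\theta_i}+\gamma(y_i)\,x_i^{p-1}\theta_i\Big).\]
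In particular, the trivial module has $\nu_\gamma(k)=\infty$. The function $\nu_\gamma$ is invariant under shifts, takes sums to maxima, and is subadditive on triangles. It vanishes on the Koszul complex on the $y_i$, so it is well defined on $\overline{\mathscr D}$, and hence on $\stmod(kE)$. In both categories,
\begin{equation}\label{subadd}
X\in\langle Y\rangle_n\quad\Longrightarrow\quad\nu_\gamma(X)\le n\,\nu_\gamma(Y).
\end{equation}

\begin{lemma}\label{diag}
Let $X$ be a periodic complex over a local domain $O$, and suppose that all the ideals of minors of its differential are principal. Then there is an element $a(X)\in O$ with the following properties.
\begin{enumerate}
\item Multiplication by $a(X)$ on $X$ is null-homotopic, and $\cone(a(X)\colon O\to O)\in\langle X\rangle_1$.
\item For every map from $O$ to a discrete valuation ring $\cO$, the exponent of $H(\cO\otimes_OX)$ is the valuation of the image of $a(X)$.
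\end{enumerate}
\end{lemma}
\begin{proof}
Write $I_j$ for the ideal of $j\times j$ minors. If the differential $d$ is nonzero, write $d=a_1d'$, where $a_1$ generates $I_1(d)$. Then $(d')^2=0$ and $d'$ has a unit entry. So for some homogeneous basis element $u$, the elements $u$ and $d'u$ span a contractible direct summand of $(X,d')$. The differential $d''$ on a complement satisfies $a_1^{j+1}I_j(d'')=I_{j+1}(d)$, so its ideals of minors are principal.

By induction, $X$ is a sum of shifts of copies of $O$ and of complexes $\cone(a_1),\dots,\cone(a_s)$, where the $a_i$ are nonzero and $a_1\mid a_2\mid\dots\mid a_s$. Put $a(X)=0$ if a copy of $O$ occurs, $a(X)=1$ if $X=0$, and $a(X)=a_s$ otherwise. Both properties are now clear.
\end{proof}

The lemma applies to every periodic complex over $\cO$. If $a\mid b$, then $\cone(a)\otimes\cone(b)\cong\cone(a)\oplus\Sigma\cone(a)$. Therefore
\begin{equation}\label{tensorS}
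\nu_\gamma(X\otimes_SY)=\min(\nu_\gamma(X),\nu_\gamma(Y)).
\end{equation}

\subsection{A valuative criterion}

We use the fact that a regular ring $R$ containing $\mathbb F_p$ is a derived splinter \cite{Hoc,Bha}. This means that for every proper surjection $W\to\Spec R$, the map $R\to\mathbf R\Gamma(W,\cO_W)$ has a retraction in the derived category of $R$.

\begin{theorem}\label{BS}
Let $X,Y\in\mathscr D$ and $m\ge1$. Suppose that $\nu_\gamma(X)\le m\,\nu_\gamma(Y)$ for all arcs $\gamma$. Then $\delta(X,Y)\le mr(r+1)$ in $\overline{\mathscr D}$.
\end{theorem}
\begin{proof}
Represent $f=\xi_Y^{\otimes m}\otimes X\colon A\to X$ by a cycle in the complex $H=\Hom_S(A,X)$. Fix $i$ and put $R=S[y_i^{-1}]$, regarded as an ungraded ring. Blow up $\Spec R$ along the product of the nonzero ideals of minors of the differentials of $X$ and $Y$, and let $W$ be the normalisation. This is a normal quasi-projective variety of dimension $r$, proper and surjective over $\Spec R$.

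\emph{Step 1: $f$ vanishes over each local ring $O$ of $W$.} Lemma~\ref{diag} applies to the base changes $X_O$ and $Y_O$, and gives elements $a=a(X_O)$ and $b=a(Y_O)$. We claim that $a$ divides $b^m$. This is clear if $b=0$, so assume $b\neq0$. The arc $S\to\mathrm{Frac}(O)[t]_{(t)}$ shows that $a\ne0$. The arcs given by the height one primes of $O$ show that $b^m/a$ has no poles. Since $O$ is normal, the claim follows.

Hence $b^m$ acts as zero on $X_O$, and $X_O$ is a retract of $\cone(b^m)\otimes X_O$. Also $\cone(b^m)\in\langle\cone(b)\rangle_m\subseteq\langle Y_O\rangle_m$. By Lemma~\ref{delta}, $f$ is null-homotopic over $O$. It follows that $f$ is a boundary in $H\otimes_S\cO_W(U)$ for every affine open $U\subseteq W$.

\emph{Step 2: $f^{\otimes r+1}$ vanishes over $R$.} Any finite set of points of $W$ lies in an affine open subset. By induction on the dimension of the complement, $W$ is covered by $r+1$ affine opens. The ordered \v Cech complex $\check C$ of this cover computes $\mathbf R\Gamma(W,\cO_W)$. Under the cup product it is a dg $R$-algebra, concentrated in degrees $0,\dots,r$.

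By Step 1, the cycle $f\otimes1$ in the total complex $H\otimes_S\check C$ is homologous to a cycle $g\in H\otimes_S\check C^1$. Multiplying, we see that $f^{\otimes r+1}\otimes1$ is homologous in $H^{\otimes r+1}\otimes_S\check C$ to $g^{r+1}\in H^{\otimes r+1}\otimes_S\check C^{r+1}=0$.

A bounded acyclic complex of $R$-modules is a finite extension of contractible ones, and $H^{\otimes r+1}$ is free as a module. So the functor sending $C$ to the homology of $H^{\otimes r+1}\otimes_SC$ factors through $D^b(\mathrm{Mod}\,R)$. As $R\to\check C$ has a retraction there, $f^{\otimes r+1}$ is a boundary in $H^{\otimes r+1}\otimes_SR$.

\emph{Step 3: passage to $\overline{\mathscr D}$.} By Step 2, there is an $n$ such that $f'=f^{\otimes r+1}$ is annihilated in $\mathscr D$ by $y_i^n$ for every $i$. Writing $A'$ for its source, $f'$ factors through $A'\otimes\cone(y_i^n)$ for every $i$. So $(f')^{\otimes r}$ factors through $(A')^{\otimes r}\otimes\bigotimes_i\cone(y_i^n)$, which is zero in $\overline{\mathscr D}$. Thus $\xi_Y^{\otimes mr(r+1)}\otimes X^{\otimes r(r+1)}=0$ in $\overline{\mathscr D}$, and Lemma~\ref{delta}(iii) applies.
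\end{proof}

\begin{theorem}\label{elab}
Let $E$ have rank at most $r$, and put $b=p^r(r+1)^4$. Let $M,N\in\stmod(kE)$ and $m\ge1$.
\begin{enumerate}
\item If $\delta(M,N)\le m$, then $\nu_\gamma(M)\le bm\,\nu_\gamma(N)$ for all arcs $\gamma$.
\item If $\nu_\gamma(M)\le m\,\nu_\gamma(N)$ for all arcs $\gamma$, then $\delta(M,N)\le bm$.
\item With $\mu=\min(\nu_\gamma(M),\nu_\gamma(N))$, we have $\mu/b\le\nu_\gamma(M\otimes N)\le b\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that the rank is $r\geq 1$. The radical filtration shows that $N\otimes L\in\langle N\rangle_{p^r}$ for each finitely generated $L$. Together with \eqref{subadd} and Lemma~\ref{delta}, this gives (i) and the upper bound in (iii).

For (ii), Theorem~\ref{BS} and \eqref{dimD} give $\Phi M\in\langle\Phi N\rangle_{mr(r+1)^2}$ in $\overline{\mathscr D}$. Applying $\Psi$ and Lemma~\ref{transfer}, we obtain $M\in\langle N\rangle_{bm}$.

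For the lower bound in (iii), let $L=\Psi(\Phi M\otimes_S\Phi N)$. By Lemma~\ref{transfer} and \eqref{tensorS}, we have $\nu_\gamma(L)=\mu$. By Lemma~\ref{transfer} and \eqref{dimD}, the object $L$ lies in both $\langle M\rangle_{(r+1)^2}$ and $\langle N\rangle_{(r+1)^2}$. Hence $L\otimes L\in\langle M\otimes N\rangle_{(r+1)^4}$. As $L$ is a retract of $L\otimes L\otimes L^*$, we get $L\in\langle M\otimes N\rangle_b$. Now use \eqref{subadd}.
\end{proof}

\begin{corollary}\label{BCq}
Let $F$ be a finite group of $p$-rank at most $r$, and let $M\in\stmod(kF)$ have full support. Then $\delta(N,M)\le p^r(r+1)^4c(p,r)$ for every $N\in\stmod(kF)$.
\end{corollary}
\begin{proof}
For each nontrivial $E\in\cE(F)$ we have $k\in\Thick(M\res_E)$. By Theorem~\ref{elab}(i), $\nu_\gamma(M\res_E)=\infty$ for all $\gamma$. By Theorem~\ref{elab}(ii), $\delta(N\res_E,M\res_E)\le b$. Apply Corollary~\ref{nil} with $d=0$.
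\end{proof}

\subsection{The Balmer spectrum}

Choose a basis for each nontrivial $E\in\cE(G)$. Let $\Arc(G)$ be the set of arcs, up to isomorphism, of all these subgroups. For an arc $\gamma$ of $E$ and a dualisable $M$, write $\nu_\gamma(M)=\nu_\gamma(M\res_E)$.

\begin{theorem}\label{spectrum}
Let $G$ be an $\HF$ group of finite $p$-rank.
\begin{enumerate}
\item For dualisable $M$ and $N$, we have $M\in\Thick(N)$ if and only if there is an integer $m\ge1$ with $\nu_\gamma(M)\le m\,\nu_\gamma(N)$ for all $\gamma\in\Arc(G)$.
\item The primes of $\St(kG)^d$ are precisely the subcategories
\[\mathcal P_{\mathcal U}=\Big\{M\ \Big|\ \lim_{\mathcal U}\frac{\nu_\gamma(M)}{n}=0\Big\},\]
where $\mathcal U$ is an ultrafilter on $\{(\gamma,n)\mid\gamma\in\Arc(G),\ n\ge1\}$ and the limit is taken in $[0,\infty]$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{delta} and Corollary~\ref{nil}, $M\in\Thick(N)$ if and only if the numbers $\delta(M\res_E,N\res_E)$ are bounded. The constant $b$ of Theorem~\ref{elab} is the same for all $E$, so (i) follows.

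The subcategory $\mathcal P_{\mathcal U}$ is thick by subadditivity, and proper because $\nu_\gamma(k)=\infty$. It is a prime ideal by Theorem~\ref{elab}(iii).

Conversely, let $\mathcal P$ be a prime. For $M\in\mathcal P$, $N\notin\mathcal P$ and $j\ge1$, put
\[B(M,N,j)=\{(\gamma,n)\mid j\,\nu_\gamma(M)<n\le\nu_\gamma(N)\}.\]
We claim that these sets have the finite intersection property. Given triples $(M_i,N_i,j_i)$ for $1\le i\le l$, let $M=\bigoplus M_i$, $N=\bigotimes N_i$ and $j=\max j_i$. Then $M\in\mathcal P$ and $N\notin\mathcal P$, so $N\notin\Thick(M)$. By (i), there is an arc with $\nu_\gamma(N)>b^lj\,\nu_\gamma(M)$. Theorem~\ref{elab}(iii) gives $\nu_\gamma(N_i)>j\,\nu_\gamma(M)$ for all $i$. So $(\gamma,j\,\nu_\gamma(M)+1)$ lies in every $B(M_i,N_i,j_i)$.

Let $\mathcal U$ be an ultrafilter containing all these sets. If $M\in\mathcal P$, the sets $B(M,k,j)$ show that $M\in\mathcal P_{\mathcal U}$. If $N\notin\mathcal P$, the set $B(0,N,1)$ shows that $N\notin\mathcal P_{\mathcal U}$.
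\end{proof}

Thus the lattice of principal ideals is the lattice of functions $\gamma\mapsto\nu_\gamma(M)$, taken up to bounded ratio, with maximum and minimum as its operations. This determines the topology on the spectrum.

\begin{corollary}\label{rankone}
Let $G$ be an $\HF$ group of $p$-rank one, and let $I$ be the set of conjugacy classes of subgroups of order $p$. Then $\Spc(\St(kG)^d)$ is homeomorphic to $\beta I$.
\end{corollary}
\begin{proof}
Here $V_G=I$. For an arc $\gamma$ of a subgroup $C$ of order $p$, the explicit formula shows that $\nu_\gamma(M)$ is $0$ if $M\res_C=0$ and is $\infty$ otherwise. So $M\in\Thick(N)$ if and only if $\Supp M\subseteq\Supp N$.

Given $J\subseteq I$, put $\zeta_C=0$ if the class of $C$ is in $J$, and $\zeta_C=\prod_{\lambda\ne0}\beta\lambda$ otherwise. This is a compatible family. By Corollary~\ref{Fiso}, a power of it lifts to $H^*(G,k)$, and the cone of the lift is dualisable with support $J$. The lattice of principal ideals is therefore the power set of $I$, whose Stone dual is $\beta I$.
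\end{proof}

\section{Infinite free products of finite groups}

Let $G$ be the free product of finite groups $H_n$ for $n\ge1$. It acts on a tree with finite stabilisers, and each finite subgroup is conjugate into some $H_n$. Given $M_n\in\stmod(kH_n)$, the Mackey formula shows that $\bigoplus_nM_n\ind^G$ restricts stably to $M_n$ on $H_n$. In particular it is dualisable.

Suppose that the $H_n$ are elementary abelian of bounded rank. By Lemma~\ref{transfer}, $\nu_\gamma(\Psi X)=\nu_\gamma(X)$. So the functions occurring on the arcs of the $H_n$ are exactly those given by arbitrary sequences of finitely generated semifree dg modules over polynomial rings. In rank two they can be listed.

Let $\mathrm{Div}^+$ be the lattice of effective divisors on $\mathbb P^1_k$, with a greatest element $\infty$ adjoined. For sequences in $\mathrm{Div}^+$, write $(D_n)\preceq(D'_n)$ if there is an $m$ with $D_n\le mD_n'$ for all $n$.

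\begin{theorem}\label{free}
Suppose that $H_n=C_p\times C_p$ for all $n$. The lattice of principal thick tensor ideals of $\St(kG)^d$ is the poset associated with the preorder $\preceq$. The spectrum has infinite Krull dimension.
\end{theorem}
\begin{proof}
Let $E=C_p\times C_p$. A closed point $x$ of $\Proj S=\mathbb P^1_k$ gives an arc with values in the local ring $\cO_x$. Write $\nu_x$ for the corresponding function, and put $D(M)=\sum_x\nu_x(M)\,x$ for $M\in\stmod(kE)$. If $\Phi M$ has nonzero homology at the generic point, then all the coefficients are infinite and we read this as $\infty$. Otherwise $D(M)$ is an effective divisor.

Multiplying the coordinates of an arc by a unit does not change $\nu_\gamma$, since $\Phi M$ is graded. After such a rescaling, each arc $\gamma$ factors through some $\cO_x$. By Lemma~\ref{diag}(ii), $\nu_\gamma(M)$ is then the valuation of the image of an element of $\cO_x$ of order $\nu_x(M)$. So $\nu_\gamma(M)\le m\,\nu_\gamma(N)$ holds for all $\gamma$ if and only if $D(M)\le mD(N)$.

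For dualisable objects $M,N$ over $G$, Corollary~\ref{nil} and Theorem~\ref{elab} now show that $M\in\Thick(N)$ if and only if $(D(M\res_{H_n}))\preceq(D(N\res_{H_n}))$. Every sequence occurs, because $D(k)=\infty$ and $D(\Psi\cone\zeta)$ is the divisor of $\zeta$ for each nonzero homogeneous $\zeta\in S$.

Finally, fix $x$ and a non-principal ultrafilter $\mathcal V$ on the positive integers. For each integer $a\ge1$, the subcategory $\{M\mid\lim_{\mathcal V}\nu_x(M\res_{H_n})/n^a=0\}$ is a prime by Theorem~\ref{spectrum}(ii). These primes increase with $a$, and the sequences $(n^ax)_n$ show that the inclusions are strict.
\end{proof}

We end by showing that Theorem~\ref{spectrum} needs the bound on the rank.

\begin{proposition}\label{infrank}
Suppose that $H_n=(C_{p^2})^n$. There is a dualisable $M$ such that $\nu_\gamma(M)=\infty$ for every arc $\gamma$, but $k\notin\Thick(M)$.
\end{proposition}
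\begin{proof}
Let $E_n=\Omega_1(H_n)$ and $M=\bigoplus_nk\ind_{E_n}^G$. On each elementary abelian subgroup, $M$ is stably a nonzero sum of copies of $k$. So all the $\nu_\gamma(M)$ are infinite. A basis $u_1,\dots,u_n$ of $H^1(H_n,k)$ restricts to zero on $E_n$, and so $u_i\otimes M\res_{H_n}=0$. The product $u_1\cdots u_n$ is nonzero in Tate cohomology. By Lemma~\ref{delta}, we have $\delta(k,M)>n$ for every $n$.
\end{proof}

\end{document}
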